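\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\AK}{\mathcal{AK}}
\newcommand{\CK}{\mathcal{CK}^f}
\newcommand{\KK}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathcal N}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The basis theorem for the affine Kauffman category]{A short proof of
the basis theorem for the affine Kauffman category and its cyclotomic
quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
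\subjclass[2020]{18M30, 20C08, 57K31}
\keywords{Affine Kauffman category, cyclotomic Kauffman category,
Jucys--Murphy element, basis theorem}

\begin{abstract}
Gao, Rui and Song showed that normally ordered dotted tangles form bases of
the morphism spaces of the affine Kauffman category. They also showed that
those with labels in a fixed range form bases in a cyclotomic quotient exactly
when the parameters are $\bu$-admissible. We give a short proof of both
statements over any commutative ring. Apart from elementary facts about
tangles, the only input is the basis theorem for the ordinary Kauffman
category.
\end{abstract}

\maketitle

\section{Introduction}

Many categorifications are built from monoidal categories given by generators
and relations, and most applications of such a category start from a basis of
its morphism spaces. Bases for the affine oriented Brauer category and its
cyclotomic quotients were found by Brundan, Comes, Nash and
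Reynolds~\cite{BCNR}. Rui and Song~\cite{RS} did the same in the unoriented
case, and Barbier and Schelstraete~\cite{BS} have reproved their affine basis
theorem by rewriting. In~\cite{GRS}, Gao, Rui and Song introduced the
$q$-analogue $\AK$ of the affine Brauer category and its cyclotomic quotients
$\CK$, and proved a basis theorem for each. For applications,
see~\cite{SW,GHRS}.

The proof in~\cite{GRS} lets $\AK$ act on generic and parabolic Verma modules
of orthogonal and symplectic quantum groups. It needs case by case estimates
for commutators and coproducts of root vectors. It also draws on the theory of
cyclotomic Birman--Murakami--Wenzl (BMW) algebras, both for spanning and for
the necessity of admissibility. The BMW algebras themselves had been treated
earlier. Goodman and Hauschild~\cite{GH} found a basis in the affine case,
using Turaev's computation~\cite{T2} of the skein module of the solid torus. In
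the cyclotomic case, Wilcox and Yu~\cite{WY} proved freeness after a long
calculation of a spanning set. Other proofs use the Jones basic
construction~\cite{GHM,GG} or seminormal representations~\cite{RX}.

We prove both theorems of~\cite{GRS} without any of these results. There are
three main steps.
\begin{itemize}
\item The dotted bubbles are algebraically independent, because their leading
terms act on ordinary tangles as class sums of cycles
(Proposition~\ref{indep}).
\item One Gram determinant gives linear independence in both theorems. For
$f(x)=x^a-q^{aN}$, $q\to1$ and $N$ large, it is dominated by its diagonal
(Lemma~\ref{gram}).
\item Spanning in $\CK$ follows by bending the endpoints down one at a time
(Proposition~\ref{cspan}).
\end{itemize}
The necessity of admissibility then follows from its sufficiency.

Several ingredients are due to others. Proving independence by specializing a
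Gram matrix to a Brauer algebra is the method of Morton and Traczyk~\cite{MT},
adapted to the affine and cyclotomic algebras in~\cite{GH,WY}.
Proposition~\ref{indep} is essentially Turaev's theorem~\cite{T2}. Our proof of
it combines the double braiding action of Orellana and Ram~\cite{OR},
Nazarov's Jucys--Murphy elements~\cite{Na}, and a support argument of the kind
used by Farahat and Higman~\cite{FH} and, for bubbles, by Khovanov~\cite{Kh}.
Lemma~\ref{chi} is the counterpart of the result on weak admissibility
in~\cite{GHM}, and Lemma~\ref{hecke} is the spanning argument of Ariki and
Koike~\cite{AK}. That admissibility is detected on two strands is known
from~\cite{WY}; see also~\cite{SW}. Lemmas~\ref{rel}, \ref{slide}
and~\ref{adm} are known identities~\cite{GRS,RX,SW,WY}, proved here for
completeness. To our knowledge, the three steps above have not been carried
out in this way before.

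We now give the definitions and state the theorems. Let $\KK$ be a commutative
ring with elements $\delta^{\pm1},z,\omega_0$ such that
\begin{equation}\label{para}
\delta-\delta^{-1}=z(\omega_0-1).
\end{equation}
The $\KK$-linear monoidal category of framed tangles has objects
$0,1,2,\ldots$. It is generated by the cup $U:0\to2$, the cap $A:2\to0$ and the
crossings $T^{\pm1}:2\to2$. Diagrams are read upwards, and in $T$ the strand
starting at the bottom left passes over. Put $E=UA$, and let
\[
\varepsilon(g)=(1_n\otimes A)(g\otimes1_1)(1_n\otimes U),\qquad g\in\End(n+1),
\]
be the closure of the last strand. The \emph{Kauffman category} $\K$ is the
quotient by the relations
\begin{equation}\label{skein}
T-T^{-1}=z(1_2-E),\qquad \varepsilon(T)=\delta1_1,\qquad AU=\omega_01_0 .
\end{equation}
In $\K$ we have $AT=\delta^{-1}A$ and $TU=\delta^{-1}U$.

Order the endpoints of a diagram $m\to s$ from left to right along the bottom
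row, and then from right to left along the top row. The strands are
\emph{arcs} and \emph{loops}. The smaller endpoint of an arc is called
\emph{initial}, and arcs are ordered by their initial endpoints. The pairing of
the endpoints by the arcs is the \emph{connector}. An arc with both ends on the
top row is also called a cup.

A diagram without loops is \emph{descending} if each crossing is first met as
an over-crossing when the arcs are traversed in order, each from its initial
endpoint. For every connector $c$, fix a descending diagram $D_c$ in which no
arc crosses itself and no two arcs cross twice. The arcs of a descending
diagram are unknotted and lie in separate layers. Hence any descending diagram
with connector $c$ equals $\delta^jD_c$ for some $j$, and $j=0$ if no arc
crosses itself.

\begin{Theorem}[\cite{T1,MT,MW}]\label{kauffman}
The $\KK$-module $\Hom_\K(m,s)$ is free on the diagrams $D_c$, where $c$ runs
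over all pairings of the $m+s$ endpoints.
\end{Theorem}

For a morphism $g$, we write $g_i$ for a morphism $1_{i-1}\otimes g\otimes1_j$.

\begin{Defn}[{\cite[Definition~1.3]{GRS}}]
The \emph{affine Kauffman category} $\AK$ is the $\KK$-linear strict monoidal
category obtained from $\K$ by adjoining an invertible morphism $X:1\to1$ with
\begin{equation}\label{affrel}
TX_1T=X_2,\qquad AX_1=AX_2^{-1},\qquad X_1U=X_2^{-1}U .
\end{equation}
\end{Defn}

We draw $X^k$ as a dot with label $k$. The label changes sign when the dot
passes a local maximum or minimum. The \emph{bubbles} are $\Delta_k=AX_1^kU$ for
$k\in\Z$, so that $\Delta_0=\omega_0$. They generate a commutative subalgebra
$B$ of $\End_{\AK}(0)$. We let $b\in B$ act on morphisms by
$g\mapsto b\otimes g$; this commutes with composition.

\begin{Lemma}\label{rel}
The following hold in $\AK$, for $k\ge0$ in {\rm(1)--(3)} and $k\geq1$ in
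{\rm(4)}.
\begin{enumerate}
\item $X_2^kT=TX_1^k+z\sum_{i=1}^kX_2^i(1-E)X_1^{k-i}$.
\item $TX_2^k=X_1^kT+z\sum_{i=1}^kX_1^{k-i}(1-E)X_2^i$.
\item $AX_1^kT=\delta^{-1}AX_1^{-k}
      -z\sum_{i=1}^k\big(AX_1^{k-2i}-\Delta_{k-i}AX_1^{-i}\big)$.
\item $\delta\Delta_{-k}=\delta^{-1}\Delta_k
      +z\sum_{i=1}^{k-1}\big(\Delta_{k-2i}-\Delta_{k-i}\Delta_{-i}\big)$.
\end{enumerate}
In particular,
$\Delta_{-k}-\delta^{-2}\Delta_k\in z\KK[\Delta_1,\ldots,\Delta_{k-1}]$, and $B$
is generated by the $\Delta_k$ with $k\ge1$.
\end{Lemma}

\begin{proof}
Applying the skein relation to $X_2T^{-1}=TX_1$ and $T^{-1}X_2=X_1T$ gives (1)
and (2) for $k=1$. The general case follows by induction. Composing (2) with
$A$ gives (3). Composing (3) with $U$ gives (4), once the summand $i=k$ is
rewritten by~\eqref{para}.
\end{proof}

Suppose $m+s=2r$. For a connector $c$ and $\bb\in\Z^r$, let $D_c(\bb)$ be $D_c$
with one dot at the initial endpoint of each arc. The label on the $l$th arc is
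$b_l$ if this endpoint is on the bottom row, and $-b_l$ if it is on the top
row. Let $\N_{m,s}$ be the family of all $D_c(\bb)$. For $W\subset\Z$, let
$\N^W_{m,s}$ be the subfamily with $\bb\in W^r$. The equivalence classes of
normally ordered diagrams in~\cite{GRS} are precisely the products of an
element of $\N_{m,s}$ with a monomial in $\Delta_1,\Delta_2,\ldots$. Our first
theorem is therefore \cite[Theorem~1.9]{GRS}.

\begin{Theorem}\label{main1}
The module $\Hom_{\AK}(m,s)$ vanishes when $m+s$ is odd. When $m+s$ is even, it
is free over $\KK$ with basis
\[
\{\,b\otimes d\mid b\text{ a monomial in }\Delta_1,\Delta_2,\ldots,\
d\in\N_{m,s}\,\}.
\]
\end{Theorem}

For the cyclotomic quotients we use the parameters
of~\cite[Assumption~1.12]{GRS}.

\begin{Assumption}\label{asump}
Let $a\ge1$. The elements $q$, $z=q-q^{-1}$ and $u_1,\ldots,u_a$ are units of
$\KK$, and $\delta=\alpha u_1\cdots u_a$. Here $\alpha\in\{1,-1\}$ for odd $a$
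and $\alpha\in\{-q,q^{-1}\}$ for even $a$.
\end{Assumption}

Put $f(x)=\prod_i(x-u_i)=\sum_{j=0}^af_jx^j$, and extend $\omega_0$ to a
sequence $\omega=(\omega_k)_{k\in\Z}$ in $\KK$. The \emph{cyclotomic Kauffman
category} $\CK$ is the quotient of $\AK$ by the right tensor ideal spanned by
the morphisms
\begin{equation}\label{ideal}
g\circ(y\otimes1_n)\circ h,\qquad
y\in\{f(X)\}\cup\{\Delta_k-\omega_k\mid k\in\Z\}.
\end{equation}
Morphisms of $\CK$ can be tensored on the right with morphisms of $\AK$.

Let $u$ be an indeterminate. Put $g_a(u)=1$ for odd $a$ and $g_a(u)=-u$ for
even $a$, and define
\[
\rho(u)=\prod_{i=1}^a\frac{u_iu-1}{u-u_i},\qquad
R(u)=\frac{u^2}{u^2-1}-\frac1{z\delta}
 +\Big(\frac1{z\alpha}+\frac{ug_a(u)}{u^2-1}\Big)\rho(u).
\]

\begin{Defn}\label{uad}
The sequence $\omega$ is \emph{$\bu$-admissible} if, in $\KK[[u^{-1}]]$,
\[
\sum_{k\ge0}\omega_ku^{-k}=R(u),\qquad
\sum_{k\ge1}\omega_{-k}u^{-k}=-R(u^{-1}).
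\]
\end{Defn}

These are the two formulas of~\cite[Definition~1.13]{GRS}, because
$\rho(u^{-1})=\rho(u)^{-1}$ and $g_a(u^{-1})=g_a(u)^{-1}$. The condition on
$\alpha$ gives
\begin{equation}\label{alpha}
\alpha^{-2}=1\quad(a\text{ odd}),\qquad
\alpha^{-2}-z\alpha^{-1}=1\quad(a\text{ even}).
\end{equation}
It follows that $R(\infty)=\omega_0$, and also $R(0)=0$. So there is exactly one
$\bu$-admissible sequence.

\begin{Theorem}\label{main2}
Under Assumption~\ref{asump}, let $W$ be any set of $a$ consecutive integers.
The module $\Hom_{\CK}(m,s)$ vanishes when $m+s$ is odd, and the following are
equivalent.
\begin{enumerate}
\item[(a)] $\omega$ is $\bu$-admissible.
\item[(b)] $\N^W_{m,s}$ is a $\KK$-basis of $\Hom_{\CK}(m,s)$ whenever $m+s$ is
even.
\item[(c)] $\N^W_{m,s}$ is linearly independent in $\Hom_{\CK}(m,s)$ for some
$m,s$ with $m+s$ even and positive.
\end{enumerate}
When they hold, $\Hom_{\CK}(m,s)$ has rank $a^r(2r-1)!!$ for $m+s=2r$.
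\end{Theorem}

For $W=\{-\lfloor a/2\rfloor,\ldots,\lfloor(a-1)/2\rfloor\}$ this is
\cite[Theorem~1.15]{GRS}. The converse implication stated there has to be read
with $m+s>0$; see Remark~\ref{zero}. All these categories are defined by
generators and relations, so their formation commutes with base change.

\section{Connections to Jucys--Murphy elements}

In this section we show that the bubbles are algebraically independent for
generic parameters. Consider the Jucys--Murphy elements
\[
L_k=\delta\,T_{k-1}\cdots T_1T_1\cdots T_{k-1}
\]
of $\K$, acting on $k$ or more strands.

\begin{Lemma}\label{functor}
For each $n\ge0$ there is a linear functor $\Phi_n:\AK\to\K$ which sends the
object $m$ to $n+m$, each tangle $g$ to $1_n\otimes g$, and $X_i$ to $L_{n+i}$.
\end{Lemma}

\begin{proof}
The element $\delta^{-1}L_{k+1}$ is the double braiding of the objects $k$ and
$1$, and is natural in $k$. So the $L_{k+1}$ define an automorphism of the
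endofunctor $-\otimes1$ of $\K$. It suffices to check~\eqref{affrel} for this
automorphism, since evaluation at $n$ then gives $\Phi_n$.

Clearly $T_kL_kT_k=L_{k+1}$. Comparing full twists on $k+1$ and on $k-1$
strands gives $L_kL_{k+1}=\delta^2T_k^2M=\delta^2MT_k^2$, where $M$ is the
double braiding of the objects $k-1$ and $2$. By naturality, $A_kM=A_k$ and
$MU_k=U_k$. Hence $A_kL_kL_{k+1}=A_k$ and $L_kL_{k+1}U_k=U_k$, which are the
other two relations.
\end{proof}

\begin{Prop}\label{indep}
Let $\KK=\mathbb F=\Q(\tau,z)$, where $\tau,z$ are indeterminates, and let
$\delta=1+\tau z$ and $\omega_0=1+\tau(1+\delta^{-1})$. Then
$\Delta_1,\Delta_2,\ldots$ are algebraically independent over $\mathbb F$.
\end{Prop}

\begin{proof}
For $k\ge1$ put $\theta_k=z^{-2k}A(X_1-2+X_1^{-1})^kU$. By Lemma~\ref{rel},
$\theta_k$ is the sum of $z^{-2k}(1+\delta^{-2})\Delta_k$ and a polynomial in
$\Delta_1,\ldots,\Delta_{k-1}$. This substitution is triangular and invertible,
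so it is enough to prove that the $\theta_k$ are algebraically independent.

Let $O=\Q(\tau)[z]_{(z)}$. By Theorem~\ref{kauffman}, the algebra $\End_\K(n)$
over $O$ embeds in the one over $\mathbb F$, and its reduction modulo $z$ is the
Brauer algebra. Reducing modulo $z$ and then killing the diagrams with a cup
gives a homomorphism $\pi$ from it to the group algebra
$\Q(\tau)\mathfrak S_n$.

Since $T_i^2=1+z(T_i-\delta^{-1}E_i)$, we have $L_{n+1}=1+zY$, where
\[
Y=\tau+\delta\sum_{i=1}^nT_n\cdots T_{i+1}(T_i-\delta^{-1}E_i)T_{i+1}\cdots T_n
\equiv\tau+\sum_{i=1}^n(s_i-e_i)\pmod z .
\]
Here $s_i$ is the Brauer diagram transposing $i$ and $n+1$, and $e_i$ is the one
joining $i$ to $n+1$ in both rows. Therefore
$\Phi_n(\theta_k)=\varepsilon(Y^{2k}L_{n+1}^{-k})$ is defined over $O$, and is
congruent modulo $z$ to
\[
\varepsilon\Big(\big(\tau+\textstyle\sum_i(s_i-e_i)\big)^{2k}\Big).
\]

Expand the power. The closure of a monomial in the $s_i$ and $e_i$ has a
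vertical strand at every index which does not occur in the monomial. Now
consider a monomial with $2k$ distinct indices. If it contains both an $s_i$
and an $e_j$, its closure has a cup. Otherwise its closure is a $2k$-cycle and
its sign is $+1$. Each $2k$-cycle arises from $2k$ monomials in the $s_i$ and
from $2k$ monomials in the $e_i$. Thus
\begin{equation}\label{lead}
\pi\Phi_n(\theta_k)=4k\,C_{2k}
+(\text{a combination of permutations moving fewer than $2k$ points}),
\end{equation}
where $C_{2k}$ is the sum of all $2k$-cycles in $\mathfrak S_n$.

For a partition $\mu$ put $\theta_\mu=\prod_i\theta_{\mu_i}$. Suppose that
$\sum_\mu c_\mu\theta_\mu=0$ is a nontrivial relation. After scaling, all
$c_\mu$ lie in $O$ and at least one is a unit. Choose $\lambda$ of largest size
such that $c_\lambda$ is a unit. Put $n=2|\lambda|$, and take
$w\in\mathfrak S_n$ of cycle type $(2\lambda_1,2\lambda_2,\ldots)$.

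Let $|\mu|\le|\lambda|$. As $w$ moves all $n$ points, \eqref{lead} shows that
it can occur in $\pi\Phi_n(\theta_\mu)$ only as a product of disjoint cycles of
lengths $2\mu_1,2\mu_2,\ldots$. So its coefficient is zero for
$\mu\ne\lambda$, and is a positive integer for $\mu=\lambda$. Applying
$\pi\Phi_n$ to the relation now gives $c_\lambda\equiv0\pmod z$, a
contradiction.
\end{proof}

\section{A basis theorem for the affine Kauffman category}

We first prove that the normally ordered diagrams span, and then pair them
with their mirror images.

\begin{Lemma}\label{slide}
Let $C\subset\End_{\AK}(1)$ be the $B$-span of the $X^j$, $j\in\Z$. Then
$1_1\otimes B\subset C$. Moreover,
$1_1\otimes\Delta_k\equiv\Delta_k\otimes1_1\pmod{zC}$ for $k\ge0$.
\end{Lemma}

\begin{proof}
Since $C$ is a subalgebra, it suffices to prove the congruence, and we use
induction on $k$. Substituting $T=T^{-1}+z(1-E)$ on both sides of
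Lemma~\ref{rel}(1) gives
\[
X_2^kT^{-1}=T^{-1}X_1^k+z\sum_{i=0}^{k-1}X_2^i(1-E)X_1^{k-i}.
\]
Multiply by $T$ on the right and apply $\varepsilon$. We have
$\varepsilon(X_2^k)=1_1\otimes\Delta_k$. The second Reidemeister move gives
$\varepsilon(T^{-1}X_1^kT)=\Delta_k\otimes1_1$. Hence
\[
1_1\otimes\Delta_k=\Delta_k\otimes1_1+z\sum_{i=0}^{k-1}
\Big(X^{k-i}\varepsilon(X_2^iT)-X^{-i}\varepsilon(EX_1^{k-i}T)\Big).
\]
By Lemma~\ref{rel}(1) and the induction hypothesis,
\[
\varepsilon(X_2^iT)=\delta X^i
+z\sum_{j=1}^i\big((1_1\otimes\Delta_j)X^{i-j}-X^{i-2j}\big)\in C .
\]
By Lemma~\ref{rel}(3), $\varepsilon(EX_1^{k-i}T)$ is a $B$-linear combination
of the elements $\varepsilon(EX_1^j)=X^j$, so it lies in $C$ as well.
\end{proof}

For a loop $\gamma$ in a dotted diagram, let $k(\gamma)$ be the sum of the
labels on its upward parts minus the sum of the labels on its downward parts.
This depends on an orientation of $\gamma$ only through its sign.

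\begin{Prop}\label{span}
{\rm(1)} $\Hom_{\AK}(m,s)$ is spanned over $B$ by $\N_{m,s}$.

{\rm(2)} Every dotted diagram $0\to0$ is congruent modulo $zB$ to
$\delta^j\prod_\gamma\Delta_{|k(\gamma)|}$ for some $j\in\Z$, where $\gamma$
runs over its loops.
\end{Prop}

\begin{proof}
We reduce a dotted diagram by induction on the number of crossings and, for a
fixed number of crossings, on the number of loops. By~\eqref{skein} and
Lemma~\ref{rel}(1),(2), we may change any crossing and slide any dot through a
crossing. The error is $z$ times a combination of diagrams with fewer
crossings. So we may assume that the dots of each arc are gathered at its
initial endpoint, and those of each loop at its leftmost point.

If there is no loop, we make the diagram descending and obtain
$\delta^jD_c(\bb)$.

Otherwise, let $\gamma$ be a loop whose leftmost point $p$ lies furthest to the
right. The only dots to the right of $p$ are those at the top and bottom rows.
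Change the crossings on $\gamma$ so that it passes over all other strands and is
descending when traversed from $p$. Then $\gamma$ can be retracted to a small
circle through $p$, by an isotopy inside the dot-free region to the right of
$p$. This replaces $\gamma$ by a power of $\delta$ times a bubble
$\Delta_{\pm k(\gamma)}$. By Lemma~\ref{slide}, we can move the bubble to the
left edge, one strand at a time. The result is a $B$-linear combination of
diagrams with fewer loops and no new crossings. This proves (1).

Every error term in this procedure is divisible by $z$, and
$\Delta_{-k}\equiv\delta^{-2}\Delta_k\pmod{zB}$ for $k\geq1$. This gives (2).
\end{proof}

\begin{Lemma}\label{bend}
In both $\AK$ and $\CK$, the \emph{bending} map
\[
\Hom(m,s+1)\to\Hom(m+1,s),\qquad g\mapsto(1_s\otimes A)(g\otimes1_1),
\]
is a $B$-linear bijection. It carries $\N^W_{m,s+1}$ onto $\N^W_{m+1,s}$ for
every $W\subset\Z$.
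\end{Lemma}

\begin{proof}
The inverse is $h\mapsto(h\otimes1_1)(1_m\otimes U)$. Bending preserves the
order of the endpoints and creates no crossings. A dot at the bent endpoint
moves to the bottom row and its label changes sign. So bending sends
$D_c(\bb)$ to the element with the corresponding connector and the same $\bb$.
\end{proof}

Let $\mathcal Z=\Z[\delta^{\pm1},z,\omega_0]/(\delta-\delta^{-1}-z(\omega_0-1))$
be the generic ground ring. Since $z$ is a prime not dividing the relation, it
is not a zero divisor in $\mathcal Z$. Thus
$\mathcal Z\subset\mathcal Z[z^{-1}]=\Z[\delta^{\pm1},z^{\pm1}]$, which is a
subring of the field $\mathbb F$ of Proposition~\ref{indep}. By
Propositions~\ref{indep} and~\ref{span}, the algebra $\End_{\AK}(0)$ over
$\mathcal Z$ is the polynomial ring
\[
\mathcal B=\mathcal Z[\Delta_1,\Delta_2,\ldots].
\]
In particular, it is an integral domain.

Fix $r\geq 0$, an integer $a\ge1$, and a set $W$ of $a$ consecutive integers.
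For $d\in\N_{2r,0}$, let $d^*:0\to2r$ be the reflection of $d$ in a horizontal
line, with all labels negated. Define
\[
G_W=\det\big(d\circ e^*\big)_{d,e\in\N^W_{2r,0}}\in\mathcal B .
\]

\begin{Lemma}\label{gram}
Fix $\sigma=\pm1$ and $\kappa_0,\kappa_1,\ldots\in\Q$. For $\nu\in\Q$, let
$\psi_\nu:\mathcal B\to\Q$ be the ring homomorphism with
\[
z\mapsto0,\qquad\delta\mapsto\sigma,\qquad
\Delta_k\mapsto\begin{cases}\kappa_k+\nu&\text{if }a\mid k,\\
\kappa_k&\text{if }a\nmid k,\end{cases}\qquad(k\ge0).
\]
Then $\psi_\nu(G_W)$ is a nonzero polynomial in $\nu$. In particular,
$G_W\ne0$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{span}(2),
\[
\psi_\nu(d\circ e^*)=\pm\prod_\gamma\psi_\nu(\Delta_{|k(\gamma)|}),
\]
with a sign independent of $\nu$. The diagram $d\circ e^*$ has at most $r$
loops, with equality exactly when $d$ and $e$ have the same connector. In that
case write $d=D_c(\bb)$ and $e=D_c(\bb')$. The $l$th loop has
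$k(\gamma)=\pm(b_l-b_l')$, which is divisible by $a$ only if $b_l=b_l'$. So the
diagonal entries have degree $r$ in $\nu$, and all other entries have smaller
degree. Hence the determinant has degree $r\,|\N^W_{2r,0}|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main1}}]
There are no diagrams $m\to s$ when $m+s$ is odd. Let $m+s=2r$. By base change
and Lemma~\ref{bend}, we may assume that $\KK=\mathcal Z$ and $s=0$. In view of
Proposition~\ref{span}, it remains to show that $\N_{2r,0}$ is linearly
independent over $\mathcal B$. Any relation $\sum_db_d\otimes d=0$ involves only
elements of $\N^W_{2r,0}$ for some interval $W$. Composing it with all the $e^*$
gives $b_dG_W=0$ for every $d$. Since $\mathcal B$ is a domain,
Lemma~\ref{gram} gives $b_d=0$.
\end{proof}

\section{A basis theorem for the cyclotomic Kauffman category}

In this section Assumption~\ref{asump} is in force, and $W$ is a set of $a$
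consecutive integers. Since $f$ is monic and $f_0$ is a unit, any $a$
consecutive powers of $x$ form a basis of $\KK[x^{\pm1}]/(f)$.

We begin with spanning, which holds for every $\omega$. In $\Hom_{\CK}(m,s)$,
let $J(m,s)$ be the span of the morphisms which factor through an object smaller
than $s$. Let $S(m,s)$ be the span of the elements of $\N^W_{m,s}$ without cups.
By a braid we mean a product of the $T_i^{\pm1}$.

\begin{Lemma}\label{hecke}
The algebra $H=\End_{\CK}(s)/J(s,s)$ is spanned by the elements
$\beta X_1^{b_1}\cdots X_s^{b_s}$, where $\beta$ is a braid and
$b_1,\ldots,b_s\in W$.
\end{Lemma}

\begin{proof}
We may assume $s\geq1$. A diagram $D_c(\bb)$ with a cup factors through a
smaller object. So by Proposition~\ref{span}, $H$ is generated by the
$T_i^{\pm1}$ and $X_j^{\pm1}$. In $H$ we have $E_i=0$, $T_i^{-1}=T_i-z$ and
$f(X_1)=0$. Hence the $T_i$ and $X_1$ already generate $H$.

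Let $M$ be the span of the stated elements. Then $MX_1\subset M$, because the
$X_j$ commute and $f(X_1)=0$. Next, $T_i$ commutes with $X_iX_{i+1}$ and with
$X_j$ for $j\ne i,i+1$. So Lemma~\ref{rel}(1),(2) show that
$X_i^bX_{i+1}^{b'}T_i-T_iX_i^{b'}X_{i+1}^b$ is a combination of monomials in
$X_i,X_{i+1}$ whose exponents lie between $b$ and $b'$. Hence $MT_i\subset M$.
Thus $M$ is a right ideal containing invertible elements, and $M=H$.
\end{proof}

\begin{Prop}\label{cspan}
We have $\Hom_{\CK}(m,s)=S(m,s)+J(m,s)$. Consequently, $\N^W_{m,s}$ spans
$\Hom_{\CK}(m,s)$.
\end{Prop}

\begin{proof}
We first note that $S(m,s)+J(m,s)$ is stable under left composition with braids.
Let $d\in\N^W_{m,s}$ have no cups. One of the diagrams $T_j^{\pm1}d$ is
descending, and so equals an element of $\N^W_{m,s}$ without cups. The other
differs from it by $\pm z(d-E_jd)$, and $E_jd\in J(m,s)$.

Now we use induction on $m$, for all $s$ at once. The case $m=0$ holds because
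$\End_{\CK}(0)$ is spanned by $1_0$. By Lemma~\ref{bend} and the induction
hypothesis, $\Hom_{\CK}(m+1,s)$ is obtained by bending $S(m,s+1)+J(m,s+1)$.
Bending sends $S(m,s+1)$ into $S(m+1,s)$.

It remains to bend a morphism $m\to s+1$ which factors through some $s'\le s$.
By parity we may assume $s'\neq s$. The result factors through $s'+1$, so it
lies in $J(m+1,s)$ unless $s'=s-1$. In that case it lies in
\[
\End_{\CK}(s)\circ\big(\Hom_{\CK}(m,s-1)\otimes1_1\big).
\]
By Lemma~\ref{hecke}, this space is spanned modulo $J(m+1,s)$ by the elements
$\beta\circ(h\otimes X^b)$, where $\beta$ is a braid, $h\in\Hom_{\CK}(m,s-1)$
and $b\in W$. By induction, $h\in S(m,s-1)+J(m,s-1)$. Therefore
$h\otimes X^b\in S(m+1,s)+J(m+1,s)$, and by the first paragraph the same is true
of $\beta\circ(h\otimes X^b)$. This completes the induction.

Finally $J(m,0)=0$, so the last assertion holds for $s=0$. It holds in general
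by Lemma~\ref{bend}.
\end{proof}

Let $\mathcal Z'=\Z[q^{\pm1},(q-q^{-1})^{-1},u_1^{\pm1},\ldots,u_a^{\pm1}]$ be
the generic ring for Assumption~\ref{asump}, with the given choice of $\alpha$.
The $\bu$-admissible sequence in $\KK$ is the image of the one in $\mathcal Z'$.

\begin{Lemma}\label{adm}
If $\omega$ is $\bu$-admissible, then
\begin{align}
\delta\omega_{-k}&=\delta^{-1}\omega_k
 +z\sum_{i=1}^{k-1}(\omega_{k-2i}-\omega_{k-i}\omega_{-i})
 &&(k\ge1),\label{w1}\\
\sum_{j=0}^af_j\omega_{j+k}&=0&&(k\in\Z).\label{w2}
\end{align}
\end{Lemma}

\begin{proof}
We may assume $\KK=\mathcal Z'$. Put $P=\sum_{k\ge1}\omega_ku^{-k}$,
$Q=\sum_{k\ge1}\omega_{-k}u^{-k}$ and $h=(u^2-1)^{-1}$. The relations~\eqref{w1}
say that $\delta Q=\delta^{-1}P+zh(\omega_0+P+Q)-zPQ$. By~\eqref{para}, this is
equivalent to
\[
\big(\delta+z(P-h)\big)\big(\delta^{-1}-z(Q-h)\big)=1-z^2u^2h^2 .
\]
By Definition~\ref{uad}, the two factors on the left are
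$(\alpha^{-1}+zuhg_a)\rho$ and $(\alpha^{-1}-zuhg_a^{-1})\rho^{-1}$. Their
product is $1-z^2u^2h^2$ by~\eqref{alpha}. This proves~\eqref{w1}.

The polynomial $u^2f(u)+ug_a(u)\prod_i(u_iu-1)$ vanishes at $u=\pm1$, so
$f(u)R(u)$ is a polynomial. The expansions of $R$ at $\infty$ and at $0$ are
$\sum_{k\ge0}\omega_ku^{-k}$ and $-\sum_{k\ge1}\omega_{-k}u^k$. Both give this
same polynomial when multiplied by $f(u)$. Hence
$f(u)\sum_{k\in\Z}\omega_ku^{-k}=0$, which is~\eqref{w2}.
\end{proof}

\begin{Lemma}\label{chi}
If $\omega$ satisfies \eqref{w1} and \eqref{w2}, there is a $\KK$-algebra
homomorphism $\chi:\End_{\CK}(0)\to\KK$ with $\chi(\Delta_k)=\omega_k$ for all
$k\in\Z$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{main1}, we can define $\chi$ on $\End_{\AK}(0)=B$ by
$\chi(\Delta_k)=\omega_k$ for $k\ge1$. By Lemma~\ref{rel}(4) and~\eqref{w1},
the same formula then holds for all $k$. We must show that $\chi$ kills the
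endomorphisms of $0$ of the form~\eqref{ideal}. This is clear for
$y=\Delta_k-\omega_k$.

For $y=f(X)$, write $h:0\to n+1$ as $(1_1\otimes h')U$ with $h':1\to n$. Then
\[
g\circ(f(X)\otimes1_n)\circ h=g(1_1\otimes h')\circ f(X_1)U .
\]
By Proposition~\ref{span}, $g(1_1\otimes h'):2\to0$ is a $B$-linear combination
of the $AX_1^k$. So our morphism is a $B$-linear combination of the elements
$\sum_jf_j\Delta_{j+k}$, and $\chi$ kills these by~\eqref{w2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main2}}]
The statements on parity and rank, and the implication (b)$\Rightarrow$(c), are
clear.

\smallskip
(a)$\Rightarrow$(b). By base change and Lemma~\ref{bend}, we may assume that
$\KK=\mathcal Z'$ and $(m,s)=(2r,0)$. Spanning is Proposition~\ref{cspan}. Let
$\psi:\mathcal B\to\mathcal Z'$ be the homomorphism which preserves $\delta$ and
$z$ and sends $\Delta_k$ to $\omega_k$ for $k\ge0$. Suppose that
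$\sum_dc_dd=0$ in $\CK$, where $d$ runs over $\N^W_{2r,0}$. Compose with all the
$e^*$ and apply the homomorphism $\chi$ given by Lemmas~\ref{adm}
and~\ref{chi}. We obtain $c_d\psi(G_W)=0$. Since $\mathcal Z'$ is a domain, it
suffices to show that $\psi(G_W)\ne0$.

Let $\zeta\in\mathbb C$ be a primitive $a$th root of unity and let $N$ be a
positive integer. Map $\mathcal Z'$ to $\mathbb C(q)$ by $u_j\mapsto\zeta^jq^N$.
Write $v=q^{aN}$ and $\eta=(-1)^{a+1}$. Then
\[
f(u)=u^a-v,\qquad\delta=\eta\alpha v,\qquad
\rho(u)=\eta\,\frac{vu^a-1}{u^a-v},
\]
and therefore
\[
R(u)=\frac\eta\alpha\cdot\frac{v-v^{-1}}{q-q^{-1}}\cdot\frac{u^a}{u^a-v}
+\frac{u^2+ug_a(u)\rho(u)}{u^2-1}.
\]
So $\delta^{\pm1}$, $z$ and all $\omega_k$ with $k\ge0$ are mapped into
$\Z[q^{\pm1}]$, and we can put $q=1$ in them. Then $z$ becomes $0$, $\delta$
becomes a sign $\sigma$ independent of $N$, and $R(u)$ becomes
\[
\sigma aN\,\frac{u^a}{u^a-1}+\frac{u^2+\eta ug_a(u)}{u^2-1}.
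\]
Let $\sum_{k\ge0}\kappa_ku^{-k}$ be the expansion of the second summand, which
does not depend on $N$. We have shown that $\psi$ specializes to the
homomorphism $\psi_\nu$ of Lemma~\ref{gram} with $\nu=\sigma aN$. Since
$\psi_\nu(G_W)\ne0$ for large $N$, we conclude that $\psi(G_W)\ne0$.

\smallskip
(c)$\Rightarrow$(a). By Lemma~\ref{bend}, $\N^W_{2r,0}$ is linearly independent
for some $r\ge1$. A relation among the $AX_1^b$, $b\in W$, could be tensored on
the right with an element of $\N^W_{2r-2,0}$ to give a relation in
$\N^W_{2r,0}$. So the $AX_1^b$, $b\in W$, are linearly independent. This has two
consequences.

First, $\KK$ acts faithfully on $\End_{\CK}(0)$. Hence $Af(X_1)X_1^kU=0$ shows
that $\omega$ satisfies~\eqref{w2}.

Second, if $\phi\in\KK[x^{\pm1}]$ and $A\phi(X_1)=0$, then $f$ divides $\phi$.
Apply this to the relation $Af(X_1)T=0$, expanded by Lemma~\ref{rel}(3). We get
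\begin{equation}\label{cong}
\phi_0(x)+z\,p_\omega(x)\equiv0\pmod f,\qquad
p_\omega(x)=\sum_{i=1}^a\Big(\sum_{k=i}^af_k\omega_{k-i}\Big)x^{-i},
\end{equation}
where $\phi_0(x)=\delta^{-1}f(x^{-1})-z\sum_kf_k\sum_{i=1}^kx^{k-2i}$ does not
involve $\omega$.

Let $\omega'$ be the $\bu$-admissible sequence. By the implication already
proved, $\omega'$ satisfies (c), and hence also \eqref{w2} and~\eqref{cong}. So
$f$ divides $p_\omega-p_{\omega'}$. This difference involves only $a$
consecutive powers of $x$, and so it is zero. As $f_a=1$, comparing the
coefficients of $x^{-a},\ldots,x^{-1}$ in turn gives $\omega_k=\omega_k'$ for
$0\le k<a$. Finally, \eqref{w2} gives $\omega=\omega'$.
\end{proof}

\begin{Remark}\label{zero}
The condition $m+s>0$ in (c) cannot be dropped. Take the admissible sequence
for $a=1$, and adjoin to $f$ four generic roots with product $1$. Then
Assumption~\ref{asump}, \eqref{w1} and \eqref{w2} still hold, so
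$\End_{\CK}(0)\cong\KK$ by Lemma~\ref{chi}. But the new function $R$ has poles at
the new roots, so the sequence is no longer $\bu$-admissible.
\end{Remark}

\end{document}
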